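\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb}
\def\ZZ{{\bf Z}}
\def\RR{{\bf R}}
\def\CC{{\bf C}}
\def\QQ{{\bf Q}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{coro}[prop]{Corollary}

\title{Regular Sequences in Semigroup Rings\\ by Induction on Facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Borisov's theorem that the logarithmic
derivatives of a generic element of degree one form a regular sequence on
the semigroup ring of a graded cone and on its interior ideal. The proof
is an induction on the dimension of the cone and uses only linear algebra.
Hochster's theorem and Poincar\'e duality for the quotients follow.
\end{abstract}

\section{Introduction}

Let $R$ be the semigroup ring of a graded cone $K$, and let $R^{open}$ be
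the ideal spanned by the interior lattice points. Borisov
\cite[Proposition 3.2]{borisov} proved that the logarithmic derivatives of
a generic element of degree one form a regular sequence on $R$ and on
$R^{open}$. He proposed the quotients as local models of string cohomology
and homology. His theorem contains the Cohen-Macaulay property of $R$,
which is due to Hochster \cite{hochster}. Our aim is to prove it by passing
from $K$ directly to its facets.

The idea is to translate the lattice so that it misses every rational
hyperplane. Both $R$ and $R^{open}$ are spanned by the points of such a
translate in $K$. Modulo one monomial $x_1$, a module of this kind is
filtered by modules of the same kind for facets of $K$. By induction, the
logarithmic derivatives that do not involve $x_1$ are regular on this
quotient. The remaining one is, up to a scalar, a small perturbation
of $x_1$.

Section 2 constructs the filtration. Section 3 carries out the induction,
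which proves the main result, Theorem \ref{main}, and then derives
Poincar\'e duality. Section 4 recovers the particular monomial bases of
\cite{borisov} and adds some comments. The theorem does not depend on it.

The standard proofs of Hochster's theorem rest on shellability of polytopes
\cite{hochster}, on cohomology computed from the face lattice
\cite{danilov,bruns.herzog}, or on reduction to positive characteristic
\cite{hochster.roberts}. To reach Borisov's theorem from there one must
also treat $R^{open}$ and show that the logarithmic derivatives are a
system of parameters, as in \cite{kouchnirenko,batyrev}. Borisov's own proof
chooses a regular triangulation, degenerates a presentation of the quotient
along a convex function, and compares Hilbert series. Our proof of
Theorem \ref{main} uses none of these tools.

Several ingredients are borrowed. A generic shift already appears in
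\cite{borisov}, in infinitesimal form, and Beck and Sottile
\cite{beck.sottile} used a shift to keep lattice points off the walls of a
triangulation. The modules of shifted cones are known as conic modules.
They are Cohen-Macaulay by Stanley \cite{stanley82} and Dong \cite{dong};
in \cite{bruns.gubeladze,fms} this is deduced from Hochster's theorem.
Projection from a vertex to the opposite facets is the recursion behind
pulling triangulations, see \cite{stanley80}. Enlarging a class of modules
until an induction closes is in the spirit of Hochster and Eagon
\cite{hochster.eagon}. What we have not found in the literature is the
filtration of Corollary \ref{filtration} and the induction built on it.

\section{Slices of a Shifted Lattice}

Fix a lattice $N$ of rank $r$ with dual $M$. Let $e_1,\dots,e_d\in N$ span
$N_\RR=N\otimes\RR$ and have degree $1$ with respect to some
$\deg\in M\otimes\QQ$. Let $K=\sum_i\RR_{\geq0}e_i$, with interior
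$K^{open}$. In \cite{borisov} the form $\deg$ is integral. We allow it to be
rational, so that every pointed rational cone occurs. A facet $F$ of $K$,
with the lattice $N_F=N\cap{\rm span}\,F$ and the points $e_i\in F$, is an
instance of the same data in rank $r-1$. We write $m_F\in M$ for its
primitive inner normal.

For $Y\subset N_\RR$, let $\CC[Y]$ be the vector space with basis $x^y$,
$y\in Y$, graded by $\deg$. Put $R=\CC[K\cap N]$,
$R^{open}=\CC[K^{open}\cap N]$ and $x_i=x^{e_i}$. For any coset $L=N+\xi$ in
$N_\RR$, the rule $x^nx^y=x^{n+y}$ makes $\CC[K\cap L]$ a graded $R$-module
with finite-dimensional components in nonnegative real degrees.

\begin{dfn}
{\rm A coset $L=N+\xi$ is {\em irrational} if it meets no proper rational
linear subspace of $N_\RR$.}
\end{dfn}

This holds for all $\xi$ outside countably many affine hyperplanes. We can
therefore choose $\xi$ so that $N\pm\xi$ are irrational and
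$0<\langle m_F,\xi\rangle<1$ for all $F$. Then multiplication by
$x^{\pm\xi}$ gives isomorphisms of $R$-modules
\begin{equation}
R\cong\CC[K\cap(N+\xi)],\qquad R^{open}\cong\CC[K\cap(N-\xi)].
\label{shift}
\end{equation}

Now let $r\geq1$ and let $L$ be irrational. A {\em slice} of $L$ is a pair
$(F,s)$, where $F$ is a facet not containing $e_1$ and $0<s<1$, such that
$$L_{F,s}=(L-se_1)\cap{\rm span}\,F$$
is nonempty. There are finitely many slices, because
$s\langle m_F,e_1\rangle$ must lie in $\langle m_F,L\rangle$, which is a
coset of $\ZZ$. For $y\in K$ we set
$$s(y)=\max\{s:\ y-se_1\in K\}=\min_{F\not\ni e_1}
\frac{\langle m_F,y\rangle}{\langle m_F,e_1\rangle}.$$

\begin{prop}
{\rm
(a) Each $L_{F,s}$ is an irrational coset of $N_F$.

(b) The set $\{y\in K\cap L:\ s(y)<1\}$ is the disjoint union, over all
slices, of the sets $Y_{F,s}=(F\cap L_{F,s})+se_1$. On $Y_{F,s}$ we have
$s(y)=s$.

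(c) Let $y\in Y_{F,s}$ and $n\in K\cap N$. If $n\in F$, then
$y+n\in Y_{F,s}$. Otherwise $s(y+n)>s$.
}
\label{slices}
\end{prop}

\noindent{\em Proof.}
(a) Clearly $L_{F,s}$ is a coset of $N_F$. If it met a proper rational
subspace $V$ of ${\rm span}\,F$, then $L$ would meet the proper rational
subspace $V+\RR e_1$ of $N_\RR$.

(b) A point $y\in K\cap L$ is interior to $K$, so $s(y)>0$, and
$y-s(y)e_1$ lies on a facet not containing $e_1$. Thus $y$ is in some
$Y_{F,s}$ if $s(y)<1$. Conversely, let $y\in Y_{F,s}$. Then $y\in K\cap L$
and $s(y)=s$. By (a), the point $y-se_1$ is in the relative interior of $F$,
so $y$ determines $F$ as well.

(c) The first claim is clear. If $n\notin F$, then adding $n$ moves
$y-se_1$ from the relative interior of $F$ into $K^{open}$.
\hfill$\Box$

\begin{coro}
{\rm Let $E=\CC[K\cap L]$. Then $E/x_1E$ has a finite filtration by
$R$-submodules whose successive quotients are the spaces
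$\CC[Y_{F,s}]\cong\CC[F\cap L_{F,s}]$, one for each slice. On such a
quotient, $x_i$ acts in the usual way if $e_i\in F$, and as zero otherwise.}
\label{filtration}
\end{coro}

\noindent{\em Proof.}
The monomials of $x_1E$ are the $x^y$ with $s(y)\geq1$, so
$E/x_1E=\bigoplus\CC[Y_{F,s}]$ as a vector space. List the slices by
decreasing $s$, breaking ties arbitrarily. By (c), the partial sums are
submodules, and the action on the quotients is as stated. \hfill$\Box$

\section{Regular Sequences and Duality}

Given a basis $m_1,\dots,m_r$ of $M\otimes\CC$ and $c\in\CC^d$, the
logarithmic derivatives of $\sum_ic_ix_i$ are
$$Z_j=\sum_{i=1}^d\langle m_j,e_i\rangle\,c_ix_i,\qquad j=1,\dots,r.$$
We write $Z=(Z_1,\dots,Z_r)$. A statement holds for {\em generic} $c$ if it
holds on a nonempty Zariski open subset of $\CC^d$. In the notation of
\cite{borisov}, $c_i={\rm e}^{2\pi{\rm i}a_i}$.

Let $E$ be a graded $\CC[x_1,\dots,x_d]$-module with finite-dimensional
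components, and let $\theta=(\theta_1,\dots,\theta_p)$ be linear forms in the
$x_i$. We call a finite set $B$ of homogeneous elements a
{\em $\theta$-basis} of $E$ if the products $\theta^kb$, for
$k\in\ZZ_{\geq0}^p$ and $b\in B$, form a basis of $E$ over $\CC$. This says
that $E$ is free on $B$ over a polynomial ring whose $p$ variables act as
the $\theta_j$. The condition is unaffected by an invertible linear change of
$\theta$. In particular, for $\theta=Z$ it does not depend on the $m_j$.

\begin{prop}
{\rm For fixed $E$, $B$ and $p$, the tuples $\theta$ for which $B$ is a
$\theta$-basis form a Zariski open set.}
\label{open}
\end{prop}

\noindent{\em Proof.}
Suppose that $\theta^0$ is such a tuple. Then for every $\theta$, the number
of products $\theta^kb$ in each degree equals the dimension of $E$ in that
degree. For $\theta$ in a Zariski neighborhood of $\theta^0$, they form a
basis in the finitely many degrees $\deg b+1$, $b\in B$. Their span then
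contains every $x_ib$, hence every $x_i\theta^kb$, so it is a submodule.
It contains $B$, which generates $E$. Thus the products span $E$, and by the
count they form a basis. \hfill$\Box$

\begin{prop}
{\rm For every irrational coset $L$ there is a finite set
$B_L\subset K\cap L$ such that the monomials $x^b$, $b\in B_L$, form a
$Z$-basis of $E=\CC[K\cap L]$ for generic $c$.}
\label{induction}
\end{prop}

\noindent{\em Proof.}
We use induction on $r$. For $r=0$, take $B_L=\{0\}$. For $r\geq1$, put
\begin{equation}
B_L=\bigcup_{(F,s)}\bigl(B_{L_{F,s}}+se_1\bigr)
\label{recursion}
\end{equation}
and $B=\{x^b:\ b\in B_L\}$. By Proposition \ref{open}, it suffices to find
one $c$ for which $B$ is a $Z$-basis.

Choose the $m_j$ so that $\langle m_1,e_1\rangle=1$ and
$\langle m_j,e_1\rangle=0$ for $j\geq2$. Then $Z_1=c_1x_1+W$, and neither $W$
nor $Z'=(Z_2,\dots,Z_r)$ involves $c_1$. If a facet $F$ does not contain
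$e_1$, then $m_2,\dots,m_r$ restrict to a basis of the dual of
$N_F\otimes\CC$. So $Z'$ acts on the quotient $\CC[F\cap L_{F,s}]$ of
Corollary \ref{filtration} as the sequence of logarithmic derivatives for
the cone $F$. By induction, we can fix $c_2,\dots,c_d$ so that each of the
finitely many sets $B_{L_{F,s}}$ gives a $Z'$-basis of its quotient.
Bases of the quotients of a filtration lift to a basis of the whole, so $B$
gives a $Z'$-basis of $E/x_1E$.

Thus $E=U\oplus x_1E$, where $U$ has the basis $(Z')^kx^b$. Since $x_1$ is
injective on $E$ and raises degrees, iteration gives
$E=\bigoplus_{l\geq0}x_1^lU$, and $B$ is an $(x_1,Z')$-basis of $E$. By
Proposition \ref{open}, it is an $(x_1+\varepsilon W,Z')$-basis for some
$\varepsilon\neq0$. Take $c_1=1/\varepsilon$. \hfill$\Box$

\begin{thm}
{\rm For generic $c$, the $Z_j$ are algebraically independent, and $R$ and
$R^{open}$ are free of finite rank over $A=\CC[Z_1,\dots,Z_r]$. In
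particular, $Z_1,\dots,Z_r$ is a regular sequence on both, the ring $R$ is
Cohen-Macaulay, and $R^{open}$ is a Cohen-Macaulay $R$-module.}
\label{main}
\end{thm}

\noindent{\em Proof.}
Apply Proposition \ref{induction} to the two modules in (\ref{shift}). The
variables of a polynomial ring form a regular sequence on any nonzero free
module. \hfill$\Box$
\smallskip

We keep $c$ generic and turn to the duality of
\cite[Proposition 3.6]{borisov}. The proof there quotes the theorem of
Danilov and Stanley \cite{danilov,stanley78} that $R^{open}$ is the canonical
module. We can avoid this by adapting the argument of Stanley's Gorenstein
criterion for domains \cite[Theorem 4.4]{stanley78}.

\begin{prop}
{\rm ({\em Poincar\'e Duality}) The space $R^{open}/ZR^{open}$ has dimension
one in degree $r$ and vanishes in higher degrees. If $\varphi$ is a nonzero
linear form on it that vanishes in degrees below $r$, then
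$(u,v)\mapsto\varphi(uv)$ is a non-degenerate pairing of $R/ZR$ with
$R^{open}/ZR^{open}$.}
\label{duality}
\end{prop}

\noindent{\em Proof.}
Let $h_L(t)=\sum_{b\in B_L}t^{\deg b}$. This is $(1-t)^r$ times the Hilbert
series of $\CC[K\cap L]$, so it involves no choices. By (\ref{recursion}),
$h_L=\sum_{(F,s)}t^sh_{L_{F,s}}$. The slices of $-L$ are the pairs $(F,1-s)$,
and $(-L)_{F,1-s}=-L_{F,s}$. Induction on $r$ therefore gives
$$h_{-L}(t)=\sum_{(F,s)}t^{1-s}\,t^{r-1}h_{L_{F,s}}(t^{-1})=t^rh_L(t^{-1}).$$
In view of (\ref{shift}), there are homogeneous $A$-bases $u_1,\dots,u_l$ of
$R$ and $v_1,\dots,v_l$ of $R^{open}$ with $\deg u_i+\deg v_i=r$. Exactly one
$u_i$, say $u_1$, has degree $0$, and the others have positive degree. This
proves the first claim.

Let $\Phi:R^{open}\to A$ be the coefficient of $v_1$. Modulo $Z$ it is a
nonzero multiple of $\varphi$. The entry $\Phi(u_iv_j)$ of the matrix
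$G=(\Phi(u_iv_j))$ is homogeneous of degree $\deg u_i-\deg u_j$, so $\det G$
is a constant. If this constant were zero, some nonzero $u\in R$ would
satisfy $\Phi(uR^{open})=0$. But $R$ is a domain and is finite over $A$, so
$u$ divides a nonzero $a\in A$, namely the constant term of an integral
equation for $u$ of least degree. Then $a=\Phi(av_1)=0$, a contradiction.
Hence $G$ is invertible, and it remains so modulo $Z$. \hfill$\Box$

\section{Relation to Triangulations and Other Comments}

On the way to his theorem, Borisov obtains monomial bases from a regular
triangulation \cite[Proposition 3.1, Corollary 3.4]{borisov}. Although we did
not need them, we show how to recover them. The degeneration used here is
his. Irrational cosets and Proposition \ref{open} let us apply it without
presenting the module by generators and relations.

Consider a regular triangulation of $K$ that has all the $e_i$ as vertices,
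with maximal cones $\sigma_I=\sum_{i\in I}\RR_{\geq0}e_i$. Regularity
provides a function $\psi$ on $K$, linear on each $\sigma_I$, such that
$\psi(y+y')\leq\psi(y)+\psi(y')$, with equality exactly when $y$ and $y'$ lie
in a common cone.

\begin{prop}
{\rm Let $L$ be irrational. For generic $c$, the monomials $x^b$, where
$b\in L$ has the form $\sum_{i\in I}\gamma_ie_i$ for some $I$ and
$0<\gamma_i<1$, form a $Z$-basis of $\CC[K\cap L]$.}
\end{prop}

\noindent{\em Proof.}
Every $y\in K\cap L$ is interior to a unique $\sigma_I$, and none of its
coordinates there is an integer. So $y$ is uniquely of the form
$b+\sum_{i\in I}k_ie_i$, with $b$ as above and $k_i\in\ZZ_{\geq0}$. Hence in
each degree the matrix that expresses the $Z^kx^b$ in monomials is square.
Its determinant is a polynomial in $c$.

For real $q>0$, take $c_i=q^{\psi(e_i)}$ and use the basis
$[y]=q^{\psi(y)}x^y$. Then
$$c_ix_i\,[y]=q^{\psi(y)+\psi(e_i)-\psi(y+e_i)}\,[y+e_i].$$
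As $q\to0$, the matrix of $c_ix_i$ tends to that of an operator $X_i$. For
$y\in\sigma_I$, it sends $[y]$ to $[y+e_i]$ if $i\in I$, and to zero
otherwise. The span of these $[y]$ is free over $\CC[X_i:\ i\in I]$ on the
$[b]$ with $b\in\sigma_I$. The limits of the $Z_j$ act on it as a basis of
the linear forms in these $X_i$. So the $Z^k[b]$ form a basis in the limit,
and none of our determinants vanishes identically. There are countably many
of them, so at some $c$ they are all nonzero. Now apply
Proposition \ref{open}. \hfill$\Box$
\smallskip

For the cosets $N\pm\xi$ of (\ref{shift}), with $\xi$ sufficiently short, the
points $b\mp\xi$ make up the sets $\bigcup_IB_{I,\pm\xi}$ of \cite{borisov}.
Those sets depend only on the signs of the coordinates of $\xi$ in the cones
$\sigma_I$, so every choice made there is covered.

\begin{rem}
{\rm The induction gives Hochster's theorem over any field. After extending
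scalars, we may assume that the field is infinite. In
Proposition \ref{induction}, replace $Z$ by a generic $r$-tuple of linear
forms in the $x_i$, and $Z'$ by a generic $(r-1)$-tuple. The proof then ends
as soon as $B$ is shown to be an $(x_1,Z')$-basis.}
\end{rem}

\begin{rem}
{\rm The invertibility of $G$ in the proof of Proposition \ref{duality} says
that $R^{open}\cong{\rm Hom}_A(R,A)$ as $R$-modules. This is the theorem of
Danilov and Stanley that $R^{open}$ is the canonical module of $R$.}
\end{rem}

\begin{rem}
{\rm The cone over the unit square shows what the shift accomplishes. Here
$R=\CC[x_1,\dots,x_4]/(x_1x_4-x_2x_3)$, and
$R/x_1R=\CC[x_2,x_3,x_4]/(x_2x_3)$ consists of two facets glued along a ray.
The shift assigns the common ray to just one of them.
Corollary \ref{filtration} then exhibits, for instance, the submodule
$x_2\CC[x_2,x_4]$ with quotient $\CC[x_3,x_4]$. In general the facets are
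ordered differently at different heights above the boundary, and the
function $s$ records this order. No knowledge of how the facets meet is
needed.}
\end{rem}

\end{document}
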